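\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathbb G}

\title{A short proof of well-posedness for the biharmonic map heat flow with BMO initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of C.~Wang's theorem that the heat flows of biharmonic maps from $\R^n$ into a closed manifold are well-posed for data of small local or global BMO norm. The solution is constructed as the nearest point projection of a solution of an auxiliary system, so no invariance of the target has to be proved. The analysis reduces to one elementary linear estimate.
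\end{abstract}

\section{Introduction}

Fix a smooth compact submanifold $N\subset\R^l$ without boundary, and a map $\Pi\in C_c^\infty(\R^l,\R^l)$ that agrees near $N$ with the nearest point projection onto $N$. For $y\in N$, the matrix $D\Pi(y)$ is the orthogonal projection onto $T_yN$. Extrinsic and intrinsic biharmonic maps $u:\R^n\to N$, $n\ge1$, are the critical points of
\[
F(u)=\frac12\int|\Delta u|^2\qquad\text{and}\qquad E(u)=\frac12\int|D\Pi(u)\Delta u|^2,
\]
respectively. With $L=\partial_t+\Delta^2$, the gradient flow of $F$ is
\begin{equation}\label{ext}
Lu=\F[u],\qquad u|_{t=0}=u_0,
\end{equation}
where
\[
\F[u]=\Delta\big(D^2\Pi(u)(\nabla u,\nabla u)\big)+2\nabla\cdot\big(\nabla(D\Pi(u))\,\Delta u\big)-\Delta(D\Pi(u))\,\Delta u .
\]
The product rule gives, for every smooth $\R^l$-valued map $v$,
\begin{equation}\label{chain}
L(\Pi(v))=D\Pi(v)\,Lv+\F[v].
\end{equation}
For maps into $N$, therefore, the equation in \eqref{ext} says that $Lu$ is normal to $N$.

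The regularity theory of biharmonic maps goes back to Chang, Wang and Yang \cite{CWY}. In dimension four, Lamm \cite{L1} studied the flow with small energy, and Gastel \cite{G} and Wang \cite{W1} constructed global weak solutions. Building on the work of Koch and Tataru \cite{KT} and Koch and Lamm \cite{KL}, Wang \cite{W} proved well-posedness in every dimension for data that are small in BMO. Huang and Wang \cite{HW} extended his proof to polyharmonic maps, and Li and Melcher \cite{LM} adapted it to a class of scalar equations. Our aim is to simplify the proof of Wang's theorem, which involves the following spaces.

\begin{definition}
Let $0<R\le\infty$ and $T=R^4$. Denote by $a_{x,r}$ the mean of $a$ over the ball $B_r(x)$, and put $Q_r(x)=B_r(x)\times(0,r^4)$. With suprema over $x\in\R^n$ and over finite $r\in(0,R]$ and $t\in(0,T]$, set
\begin{align*}
[a]_{\BMO_R}&=\sup_{x,r}\,r^{-n}\int_{B_r(x)}|a-a_{x,r}|,\\
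\|h\|_{(p)}&=\sup_t\,t^{1/p}\|h(t)\|_{L^\infty}+\sup_{x,r}\Big(r^{-n}\int_{Q_r(x)}|h|^p\Big)^{1/p}.
\end{align*}
We write $a\in\overline{\rm VMO}$ if $[a]_{\BMO_R}\to0$ as $R\to0$. The Banach space $X_T$ of maps $\R^n\times(0,T)\to\R^l$ is defined by the norm
\[
\|u\|_{X_T}=\|u\|_{L^\infty}+[u]_{X_T},\qquad [u]_{X_T}=\|\nabla u\|_{(4)}+\|\nabla^2u\|_{(2)}.
\]
\end{definition}

This seminorm agrees with that of \cite{W} up to a factor of at most $2$. Throughout, equations hold in the sense of distributions on $\R^n\times(0,T)$, initial values are attained in $L^1_{\rm loc}$, and null sets of times are ignored. By Lemma \ref{linear} below, this notion of solution is equivalent to the integral equation used in \cite{W}.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{W}}]\label{main}
There are $\epsilon_0,\delta_0,C>0$, depending only on $n$ and $N$, with the following property. If $0<R\le\infty$ and $u_0:\R^n\to N$ satisfies $[u_0]_{\BMO_R}\le\epsilon_0$, then \eqref{ext} has exactly one solution $u\in X_{R^4}$ with $[u]_{X_{R^4}}\le\delta_0$. This solution takes values in $N$, and
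\[
[u]_{X_{R^4}}\le C[u_0]_{\BMO_R}^{1/4}.
\]
In particular, the solution is global if $[u_0]_{\BMO_\infty}\le\epsilon_0$, and every $N$-valued $u_0\in\overline{\rm VMO}$ has such a solution for some $R>0$.
\end{theorem}

Next consider the intrinsic flow, which Lamm \cite{L2} studied for nonpositively curved targets. Put $W(y,p)=\frac12|\sum_iD^2\Pi(y)(p_i,p_i)|^2$. For maps into $N$ we have $E(u)=F(u)-\int W(u,\nabla u)$, so the gradient flow of $E$ is
\begin{equation}\label{int}
Lu=\F[u]+D\Pi(u)\K[u],\qquad u|_{t=0}=u_0,
\end{equation}
where $\K[u]=W_y(u,\nabla u)-\nabla\cdot W_p(u,\nabla u)$. Remark \ref{printed} compares this with the equation printed in \cite{W}.

\begin{theorem}[{cf.\ \cite[Theorems 1.4 and 1.5]{W}}]\label{main2}
Theorem \ref{main} also holds with \eqref{int} in place of \eqref{ext}.
\end{theorem}

Like \cite{W,HW}, we use a contraction in $X_T$. The argument around the contraction is simplified in two ways.

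First, those papers solve \eqref{ext} in $\R^l$ and must then show that the solution stays on $N$. This takes an energy argument for $u-\Pi(u)$ on a shorter time interval, which then has to be restarted. We solve a different system, whose solution $v$ is allowed to leave $N$. It is chosen so that $\Pi(v)$ solves \eqref{ext} by the chain rule. The idea is in the spirit of DeTurck's trick \cite{D}; we do not know of an earlier use of it for these flows.

Second, those papers estimate the free evolution by the Carleson measure characterization of BMO and interior regularity. They treat its distance from $N$ separately, and they bound the Duhamel terms by energy estimates with cut-off functions. Here all these bounds come from Lemma \ref{linear}. Since $u_0$ is bounded, its mean square oscillation is controlled by its mean oscillation, and neither the Carleson characterization nor the John--Nirenberg inequality is needed. Since we truncate the data rather than the solution, there are no commutators to estimate.

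The individual tools in that lemma are known. Splitting data into a near and a far part is familiar from \cite{FS,KT,KL}. For the heat equation with bounded data, \cite[Lemma 2.2]{KL} obtains a Carleson bound from the energy. Combining the energy with Nirenberg's inequality is taken from \cite{W}, and \cite{HW} already uses only polynomial decay of the kernel.

Section 2 collects standard facts about $L$, Section 3 proves the linear estimate, and Section 4 contains the contraction. Theorems \ref{main} and \ref{main2} are proved in Sections 5 and 6. Constants never depend on $R$.

\section{The biharmonic heat kernel}

The kernel of $e^{-t\Delta^2}$ is $b(x,t)=t^{-n/4}\gamma(t^{-1/4}x)$, where $\hat\gamma(\xi)=e^{-|\xi|^4}$. Thus $\gamma$ is a Schwartz function of integral $1$. From $|\nabla^j\gamma(x)|\le C(1+|x|)^{-n-3}$ we obtain, for $0\le j\le3$ and $0<t\le1$,
\begin{equation}\label{kernel}
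|\nabla^jb(x,t)|\le C(t^{1/4}+|x|)^{-n-3},\qquad \|\nabla^jb(t)\|_{L^1}\le Ct^{-3/4}.
\end{equation}

For bounded $a,f,g$, the problem
\begin{equation}\label{lin}
Lw=f+\nabla\cdot g,\qquad w|_{t=0}=a
\end{equation}
is solved by $w=\G a+\mathbb S(f,g)$, where $\G a(t)=b(t)*a$ and
\[
\mathbb S(f,g)(t)=\int_0^t\Big(b(t-s)*f(s)+\sum_i\partial_ib(t-s)*g_i(s)\Big)\,ds .
\]
If the data also have bounded support in $x$, then $w\in C([0,1];L^2)\cap L^2(0,1;H^2)$, and Plancherel's theorem gives the energy identity
\begin{equation}\label{energy}
\frac12\|w(t)\|_{L^2}^2+\int_0^t\!\!\int|\nabla^2w|^2=\frac12\|a\|_{L^2}^2+\int_0^t\!\!\int(f\cdot w-g\cdot\nabla w).
\end{equation}
Bounded solutions of \eqref{lin} are unique, as one sees by testing the difference of two of them against $b(t-s)*\varphi$ with $\varphi\in C_c^\infty$.

We also use Nirenberg's inequality
\begin{equation}\label{GN}
\int|\nabla z|^4\le C\|z\|_{L^\infty}^2\int|\nabla^2z|^2,\qquad z\in H^2\cap W^{1,\infty}(\R^n).
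\end{equation}
It follows by applying Cauchy--Schwarz to $\int(\partial_iz)^4=-3\int z\,(\partial_iz)^2\,\partial_i^2z$ for each component of $z$.

\section{The basic estimate for the biharmonic heat equation}

\begin{lemma}\label{linear}
Suppose that
\[
m=[a]_{\BMO_R}+\|f\|_{(1)}+\|g\|_{(4/3)}\qquad\text{and}\qquad M=m+\|a\|_{L^\infty}
\]
are finite. Then $w=\G a+\mathbb S(f,g)$ is the unique bounded solution of \eqref{lin}. For $x\in\R^n$ and $0<r\le R$,
\begin{equation}\label{point}
|w(x,r^4)-a_{x,r}|+r|\nabla w(x,r^4)|+r^2|\nabla^2w(x,r^4)|\le Cm,
\end{equation}
and
\begin{equation}\label{semi}
[w]_{X_T}\le Cm^{1/4}M^{3/4}.
\end{equation}
In particular, $\|\mathbb S(f,g)\|_{X_T}\le C(\|f\|_{(1)}+\|g\|_{(4/3)})$.
\end{lemma}

\begin{proof}
By translation and parabolic scaling, it suffices to prove \eqref{point}, and the integral bounds contained in \eqref{semi}, for $x=0$ and $r=R=1$. Since $\G$ preserves constants, we may also assume $a_{0,1}=0$; this at most doubles $M$.

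Two unit balls whose centers are at distance at most $1$ contain a common ball of radius $\frac12$, so the means of $a$ over them differ by at most $Cm$. Following a chain of such balls, we get $\int_{B_1(y)}|a|\le Cm(1+|y|)$. Also $\int_{Q_1(y)}(|f|+|g|)\le Cm$. Summing over a lattice of unit balls gives
\begin{equation}\label{tail}
\int_{\R^n}\Big(|a(y)|+\int_0^1(|f|+|g|)(y,s)\,ds\Big)\frac{dy}{(1+|y|)^{n+3}}\le Cm.
\end{equation}

\emph{Step 1: the pointwise bound.} Consider the integrals that represent $\nabla^jw(0,1)$ for $j\le2$. The contributions of $a$ and of the times $s\le\frac12$ are at most $Cm$, by \eqref{tail} and the first bound in \eqref{kernel}. For $s\ge\frac12$ we have $|f|+|g|\le Cm$, so by the second bound these times contribute at most $Cm\int_{1/2}^1(1-s)^{-3/4}ds$. This proves \eqref{point}, and hence $|w|\le CM$.

The integrals converge absolutely. Therefore, if we replace $f,g$ by their restrictions to $t>\tau$, which are bounded, the resulting functions $w,\nabla w,\nabla^2w$ obey the same bounds and converge pointwise to the original ones as $\tau\to0$. In particular $Lw=f+\nabla\cdot g$.

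\emph{Step 2: the integral bounds.} Write $w=z+\zeta$, where $z$ is generated by the restrictions of $a,f,g$ to $|y|<2$, and $\zeta$ by their restrictions to $|y|\ge2$. If $|x|\le1$ and $|y|\ge2$, then $3|x-y|\ge1+|y|$. So \eqref{kernel} and \eqref{tail} give
\begin{equation}\label{far}
|\nabla\zeta|+|\nabla^2\zeta|\le Cm\quad\text{on }Q_1(0).
\end{equation}
Step 1, applied to the data of $z$, gives $|z|\le CM$ on $\R^n\times(0,1]$. For $t\le1$ put
\[
\lambda(t)=\|a\|_{L^1(B_2)}+\|f\|_{L^1(B_2\times(0,t))}+\|g\|_{L^{4/3}(B_2\times(0,t))}\le Cm.
\]
Suppose first that $f,g$ vanish near $t=0$. Then $e(t)=\int_0^t\int|\nabla^2z|^2$ is finite. By \eqref{energy}, the bound $|a|^2\le M|a|$, H\"older's inequality and \eqref{GN},
\[
\tfrac12\|z(t)\|_{L^2}^2+e(t)\le CM\lambda(t)+C\lambda(t)\big(M^2e(t)\big)^{1/4}\le CM\lambda(t)+\tfrac12e(t).
\]
The last step uses Young's inequality and $\lambda\le CM$. Applying \eqref{GN} once more, we find
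\begin{equation}\label{near}
\|z(t)\|_{L^2}^2+e(t)\le CM\lambda(t),\qquad\int_0^1\!\!\int|\nabla z|^4\le CmM^3 .
\end{equation}
By Step 1 and Fatou's lemma, \eqref{near} holds for general $f,g$. Since $m\le M$, the estimates \eqref{point}, \eqref{far} and \eqref{near} imply \eqref{semi}.

\emph{Step 3: the initial value.} Since $\G a(t)\to a$ in $L^1_{\rm loc}$, we may take $a=0$. As $t\to0$, we then have $z(t)\to0$ in $L^2$ by \eqref{near}, and $\zeta(t)\to0$ uniformly on $B_1$ by dominated convergence in \eqref{tail}.
\end{proof}

\section{The fixed point argument}

An expression in $v$ has \emph{weight $k$} if its entries are finite sums of terms
\[
c(v)\,\partial^{\alpha_1}v^{i_1}\cdots\partial^{\alpha_q}v^{i_q},\qquad|\alpha_j|\in\{1,2\},\quad\sum_j|\alpha_j|=k,
\]
where $c$ is smooth and bounded together with all its derivatives. We call $\mathcal N[v]=f[v]+\nabla\cdot g[v]$ \emph{admissible} if $f$ has weight $4$ and $g$ has weight $3$. For example, $\F$ and $\K$ are admissible. If $A\in C_c^\infty(\R^l,\R^{l\times l})$, then $A(v)\mathcal N[v]$ is admissible whenever $\mathcal N$ is, by the rule
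\begin{equation}\label{product}
A\,(f+\nabla\cdot g)=Af-\nabla A\cdot g+\nabla\cdot(Ag).
\end{equation}

\begin{lemma}\label{fixed}
For each admissible $\mathcal N$ there is $\delta>0$ such that, for all $0<T\le\infty$ and $a\in L^\infty$, the problem
\[
Lv=\mathcal N[v],\qquad v|_{t=0}=a
\]
has at most one solution $v\in X_T$ with $[v]_{X_T}\le\delta$. If $\eta=[\G a]_{X_T}\le\delta/2$, then such a solution exists, and $\|v-\G a\|_{X_T}\le\eta$.
\end{lemma}

\begin{proof}
Let $[v]_{X_T},[v']_{X_T}\le\delta\le1$. H\"older's inequality gives $\|h_1h_2\|_{(p)}\le\|h_1\|_{(p_1)}\|h_2\|_{(p_2)}$ when $\frac1p=\frac1{p_1}+\frac1{p_2}$. Every term of $f$ and $g$ has a bounded Lipschitz coefficient and at least two derivative factors. Changing one factor at a time, we obtain
\begin{align*}
\|f[v]\|_{(1)}+\|g[v]\|_{(4/3)}&\le C\delta\,[v]_{X_T},\\
\|f[v]-f[v']\|_{(1)}+\|g[v]-g[v']\|_{(4/3)}&\le C\delta\,\|v-v'\|_{X_T}.
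\end{align*}
By Lemma \ref{linear}, solutions are exactly the fixed points of $\mathbb Tv=\G a+\mathbb S(f[v],g[v])$, and for small $\delta$,
\[
\|\mathbb Tv-\G a\|_{X_T}\le\tfrac12[v]_{X_T},\qquad\|\mathbb Tv-\mathbb Tv'\|_{X_T}\le\tfrac12\|v-v'\|_{X_T}.
\]
The second inequality gives uniqueness. If $2\eta\le\delta$, the two together show that $\mathbb T$ is a contraction of the closed ball of radius $\eta$ about $\G a$ into itself.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first check that the chain rule is available at our level of regularity. Let $h=f+\nabla\cdot g$, where $f,g,A,\nabla A$ are locally bounded on $\R^n\times(0,T)$. Then \eqref{product} defines the distribution $Ah$. It is the functional $\varphi\mapsto\langle h,A^{\top}\varphi\rangle$, so it does not depend on the choice of $f,g$, and the multiplication is associative.

\begin{lemma}\label{chainlemma}
Identity \eqref{chain} holds whenever $v\in X_T$ and $Lv=f+\nabla\cdot g$ with $f,g$ locally bounded. Moreover, $L(\Pi(v))$ is again of this form.
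\end{lemma}

\begin{proof}
Mollify $v,f,g$ in space and time, and write \eqref{chain} for the mollified functions, using \eqref{product}. The mollifications of $v,\nabla v,\nabla^2v,f,g$ converge almost everywhere and locally boundedly, so every term converges as a distribution. The last assertion follows from \eqref{chain} and \eqref{product}.
\end{proof}

For $y$ near $N$, let $P(y)=D\Pi(\Pi(y))$ be the orthogonal projection onto $T_{\Pi(y)}N$. The matrix $\Id-P+D\Pi$ equals $\Id$ on $N$. Choose $J\in C_c^\infty(\R^l,\R^{l\times l})$ equal to its inverse on a small tubular neighborhood $U=\{\dist(\cdot,N)<\sigma\}$. As $D\Pi(y)$ maps into $T_{\Pi(y)}N$, we have $P(\Id-P+D\Pi)=D\Pi$, that is,
\begin{equation}\label{inverse}
D\Pi(y)J(y)=D\Pi(\Pi(y))\qquad\text{for }y\in U.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness is Lemma \ref{fixed} for $\mathcal N=\F$, and this determines $\delta_0$.

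For existence, let $\epsilon=[u_0]_{\BMO_R}\le\epsilon_0\le1$. Since $N$ is bounded, \eqref{semi} gives $\eta=[\G u_0]_{X_T}\le C\epsilon^{1/4}$. If $\epsilon_0$ is small, Lemma \ref{fixed} provides a solution of the auxiliary problem
\begin{equation}\label{aux}
Lv=-J(v)\F[v],\qquad v|_{t=0}=u_0,
\end{equation}
with $\|v-\G u_0\|_{X_T}\le\eta$. Because $u_0$ takes values in $N$, the distance from $(u_0)_{x,r}$ to $N$ is at most the mean of $|u_0-(u_0)_{x,r}|$ over $B_r(x)$. Hence, by \eqref{point},
\[
\dist(v(x,r^4),N)\le\eta+C\epsilon<\sigma\qquad(x\in\R^n,\ 0<r\le R)
\]
if $\epsilon_0$ is small. So $v$ takes values in $U$.

Set $u=\Pi(v)$. This map takes values in $N$ and has initial value $\Pi(u_0)=u_0$. From $|\nabla u|\le C|\nabla v|$ and $|\nabla^2u|\le C(|\nabla^2v|+|\nabla v|^2)$ we get $[u]_{X_T}\le C\eta\le C\epsilon^{1/4}$, which is at most $\delta_0$ for small $\epsilon_0$. By Lemma \ref{chainlemma}, \eqref{aux} and \eqref{inverse},
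\[
Lu=D\Pi(v)Lv+\F[v]=\big(\Id-D\Pi(u)\big)\F[v].
\]
Since $D\Pi(u)$ is a projection, $D\Pi(u)Lu=0$. Now apply Lemma \ref{chainlemma} to $u=\Pi(u)$ itself:
\[
Lu=D\Pi(u)Lu+\F[u]=\F[u].
\]
Thus $u$ solves \eqref{ext}. The final assertions of the theorem are the cases $R=\infty$ and $R$ sufficiently small.
\end{proof}

\begin{remark}
The exponent $\frac14$ can be replaced by $1$ if one is willing to use the John--Nirenberg inequality. The proof above gives $[u]_{X_T}\le C[\G u_0]_{X_T}$, so only the case $f=g=0$ of Lemma \ref{linear} is concerned. There John--Nirenberg gives $\int_{B_2}|a|^2\le Cm^2$, and Plancherel's theorem gives
\[
\int_0^\infty\!\!\int\big(t^{-1/2}|\nabla z|^2+|\nabla^2z|^2\big)=C\int_{B_2}|a|^2 .
\]
Also $|\nabla w|^4\le Cm^2t^{-1/2}|\nabla w|^2$ by \eqref{point}. Together with \eqref{far}, these yield $[\G a]_{X_T}\le Cm$.
\end{remark}

\section{Proof of Theorem \ref{main2}}

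The right-hand side of \eqref{int} is admissible, so Lemma \ref{fixed} gives uniqueness. For existence, replace \eqref{aux} by
\[
Lv=J(v)\big(\K[\Pi(v)]-\F[v]\big),\qquad v|_{t=0}=u_0.
\]
This is admissible too, because $W_y$ is homogeneous of degree four in $p$ and $W_p$ of degree three. The estimates of Section 5 apply unchanged. They show that $v$ takes values in $U$, and that $u=\Pi(v)$ has initial value $u_0$ and satisfies $[u]_{X_T}\le C\epsilon^{1/4}$. Lemma \ref{chainlemma} and \eqref{inverse} now give
\[
Lu=D\Pi(u)\K[u]+\big(\Id-D\Pi(u)\big)\F[v].
\]
Hence $D\Pi(u)Lu=D\Pi(u)\K[u]$, and Lemma \ref{chainlemma} applied to $u=\Pi(u)$ yields \eqref{int}. \qed

\begin{remark}\label{printed}
By \eqref{product},
\[
D\Pi(u)\K[u]=D\Pi(u)W_y+\nabla(D\Pi(u))\cdot W_p-\nabla\cdot\big(D\Pi(u)W_p\big).
\]
The intrinsic equation printed in the arXiv version of \cite{W} contains only the first two of these terms. Laurain and Lin \cite{LL} pointed out that divergence terms are missing from earlier statements of the stationary equation. The third term is needed for maps into $N$: on the unit sphere $W_p=2|\nabla u|^2\nabla u$, and the first two terms have normal component $-2|\nabla u|^4u$, which by \eqref{chain} would have to vanish. The printed nonlinearity is nevertheless admissible. So Lemmas \ref{linear} and \ref{fixed} also give existence and uniqueness of small solutions in $X_T$ for it, as an $\R^l$-valued system.
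\end{remark}

\end{document}
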